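# Outage and Capacity of General Ad Hoc Networks under Optimal Channel-Aware Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a MAC protocol ignores the fading, the outage probability of an ad hoc network decays at best like $\eta^{\alpha/2}$, where $\eta$ is the fraction of active nodes and $\alpha$ is the path loss exponent. We determine the asymptotic optimum over all protocols that observe the channels, with arbitrary coordination and power control, for every stationary ergodic planar network with Rayleigh fading. If the interfering channels are known, the least outage is asymptotic to an explicit multiple of $\eta^{\alpha/2}(\log 1/\eta)^{1-\alpha/2}$. If all channels are known, the largest density of links with signal-to-interference ratio (SIR) at least $\theta$ is asymptotic to an explicit multiple of $\theta^{-2/\alpha}\log\theta$. A sequential protocol with equal powers attains both limits. For Poisson networks with equal powers we find the next two terms of the capacity and identify the optimal transmitter sets. In the limit they minimize the free energy of the two-dimensional Coulomb gas at inverse temperature $2\alpha$.

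## I. Introduction

A MAC protocol trades the density of concurrent transmissions against their reliability. Giacomelli, Ganti and Haenggi [1] described this tradeoff for general node distributions. They showed that, for a wide class of protocols, the outage behaves like $\gamma\eta^\kappa$ as $\eta\to0$, with $1\le\kappa\le\alpha/2$. ALOHA has $\kappa=1$, while CSMA and TDMA have $\kappa=\alpha/2$. Other fading laws were treated in [2]. These protocols select transmitters independently of the fading. The mean interference is then a Riesz energy, which is minimized by the triangular lattice [3].

A scheduler that measures the channels is not subject to these limits. Particular channel-aware rules have been analyzed in Poisson networks [4]–[6], and approximation algorithms under shadowing are given in [7]. In networks without geometry, where all gains have the same distribution, the number of links that can be served grows logarithmically in the number of candidates [8], [9]. To our knowledge, the optimum for spatial networks has not been determined. We study it through two quantities.

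**Definition 1 (Optimal outage).** $\mathsf O(\eta)$ is the infimum of the outage probability of the typical active link, over all protocols that activate a fraction $\eta$ of the nodes and know the locations and the interfering channels.

**Definition 2 (Scheduling capacity).** $\Lambda(\theta)$ is the supremum of the density of successful links, over all protocols that also know the desired channels. $\Lambda_{\rm eq}(\theta)$ is the same supremum with equal transmit powers.

We find the leading term of $\mathsf O$ as $\eta\to0$ and of $\Lambda$ as $\theta\to\infty$. For the Poisson point process (PPP) we find $\theta^{2/\alpha}\Lambda_{\rm eq}(\theta)$ up to an additive error that tends to zero. This precision is enough to characterize the local geometry of optimal schedules.

Several ideas come from elsewhere. The moment computations follow the pattern of the clique problem in random graphs [10], a connection already used in [9]. The sweep in our protocol resembles spatial coupling [11]. The Coulomb free energy is a spectral form of the functional of Sandier, Serfaty and Leblé [12], [13], and approximation by Yukawa kernels is used in [14]. Our proofs do not rely on the results of these papers.

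Section II fixes the model. Section III contains the three theorems, Section IV gives examples and an extension, and Section V concludes. Two longer proofs are in the Appendix.

## II. System Model

The nodes form a simple stationary ergodic point process $\Phi\subset\mathbb R^2$ of density $\lambda\in(0,\infty)$. As in [1], each link is represented by one point, the path loss of the desired link is normalized to one, and noise is neglected. Let $\ell(x)=\|x\|^{-\alpha}$ with $\alpha>2$.

The desired gains $\mathsf S_x$ and the interfering gains $\mathsf h_{xy}$, one for each ordered pair, are independent unit exponentials, independent of $\Phi$. A protocol selects a set $\Phi_\eta\subset\Phi$ of density $\rho=\eta\lambda$ and powers $p_x>0$. It may be randomized, and its output must be jointly stationary with the nodes and gains. Link $x$ succeeds if $\mathsf S_x\ge\theta I_x$, where
$$I_x=\sum_{y\in\Phi_\eta\setminus\{x\}}\frac{p_y}{p_x}\,\mathsf h_{xy}\,\ell(x-y).$$

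In Definition 1 the protocol does not observe the $\mathsf S_x$, so the outage is $\mathbb E^o[1-e^{-\theta I_o}]$. Here $\mathbb E^o$ is the Palm expectation of the transmitter set, and $\mathbb E^{!o}$ will denote its reduced version. In Definition 2 unsuccessful links can be silenced. We may then assume that the transmitter set is *feasible*, meaning that all its links succeed.

Put
$$\delta=\frac2\alpha,\qquad n=\lambda\theta^\delta,\qquad f_R(x)=\log\big(1+R^\alpha\ell(x)\big),\qquad c=\int_{\mathbb R^2} f_1=\frac{\pi^2}{\sin\pi\delta}.$$
With equal powers and $\theta=R^\alpha$, a fixed finite set $X$ is feasible with probability $e^{-H(X)}$, where
$$H(X)=\sum_{x\ne y}f_R(x-y).\tag{1}$$
Sums over pairs are over ordered pairs. A change of the unit of length changes $\theta$ but preserves $n$ and $\rho\theta^\delta$. We write $\hat\phi(\xi)=\int e^{-i\xi\cdot x}\phi(x)\,dx$, and $C$ denotes constants depending only on $\alpha$.

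## III. Optimal Scheduling at Low Interferer Density

### A. General result

**Theorem 1 (Optimal outage).** *As $\eta\to0$ with $\theta$ fixed,*
$$\mathsf O(\eta)\sim\theta\,\delta(1-\delta)^{\alpha/2-1}\,\frac{(c\lambda\eta)^{\alpha/2}}{(\log1/\eta)^{\alpha/2-1}}.$$
*Equal powers suffice to attain this.*

**Theorem 2 (Scheduling capacity).** *As $\theta\to\infty$,*
$$\Lambda(\theta)\sim\Lambda_{\rm eq}(\theta)\sim\frac{\sin\pi\delta}{\pi^2}\,\theta^{-\delta}\log(\lambda\theta^\delta).$$

The constants are explicit because $f_R$ is positive definite in the plane. We need a stronger form of this fact. Let $Y_r(x)=K_0(\|x\|/r)>0$ be the Yukawa kernel, where $K_0$ is the modified Bessel function. Then $\hat Y_r(\xi)=2\pi/(r^{-2}+\|\xi\|^2)$, and $Y_r(x)=\log(r'/\|x\|)+o(1)$ as $x\to0$. Here $r'=2e^{-\gamma_E}r$, and $\gamma_E$ is Euler's constant.

**Lemma 1.** *The function $v=f_R-\alpha Y_r$ extends continuously to the origin, with*
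$$v(0)=\alpha\log(R/r'),\qquad\int v=cR^2-2\pi\alpha r^2.$$
*There is $a_0=a_0(\alpha)\in(0,1]$ such that, for $r\le a_0R$,*
$$0\le\hat v(\xi)\le\frac{C}{(R^{-2}+\|\xi\|^2)(1+r^2\|\xi\|^2)}.$$

*Proof.* The two values follow from the definitions. We have $-\Delta f_1=2\pi\alpha(\delta_o-g)$, where $\delta_o$ is the unit mass at the origin and
$$g(x)=\frac{\alpha\|x\|^{\alpha-2}}{2\pi(1+\|x\|^\alpha)^2}$$
is a probability density. Hence
$$\hat v(\xi)=\frac{2\pi\alpha}{\|\xi\|^2}\left(\frac1{1+r^2\|\xi\|^2}-\hat g(R\xi)\right).$$
Since $\alpha>2$, the density $g$ has finite variance and $\Delta g\in L^1$. Thus $1-\hat g\asymp\|\xi\|^2$ near zero, $\hat g<1$ away from zero, and $|\hat g|\le C/(1+\|\xi\|^2)$. Together these give $\hat g\le1/(1+a_0^2\|\xi\|^2)$ for small $a_0$, which proves the lower bound. For the upper bound, use $\hat v\le\hat f_R\le cR^2$ when $\|\xi\|\le1/R$, and the decay of $\hat g$ otherwise. ∎

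The next lemma limits what any selection rule can gain from the fading.

**Lemma 2.** *For every $\epsilon>0$ there is $C_\epsilon$, depending only on $\alpha$ and $\epsilon$, such that every protocol and every $\beta>0$ satisfy*
$$(1-\epsilon)c\rho\beta^\delta\le\log(1/\eta)+C_\epsilon+\beta\,\mathbb E^oI_o.\tag{2}$$
*If the transmitter set is feasible, (2) holds for $\beta=\theta$ without the last term.*

Proof: See Appendix A.

*Converse parts of Theorems 1 and 2.* For a feasible set with $k=\rho\theta^\delta$, Lemma 2 gives $(1-\epsilon)ck\le\log(n/k)+C_\epsilon$. This is the upper bound in Theorem 2.

Let $L=\log(\lambda/\rho)$. Choose $\beta$ in (2) so that the left side equals $L/(1-\delta)$. Letting $\eta\to0$ and then $\epsilon\to0$ gives, uniformly over protocols,
$$\mathbb E^oI_o\ge(1-o(1))\,i(\rho),\qquad i(\rho)=\delta(1-\delta)^{\alpha/2-1}(c\rho)^{\alpha/2}L^{1-\alpha/2}.\tag{3}$$
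Now take protocols whose outage tends to zero, and silence the links with $\theta I_x>\epsilon$. This removes a vanishing fraction of the links and does not increase the interference at the others. Since $1-e^{-t}\ge t/(1+\epsilon)$ on $[0,\epsilon]$, applying (3) to the remaining links shows that the original outage is at least $(1-o(1))\theta i(\rho)/(1+\epsilon)$. ∎

### B. Achieving the bounds

Fix a small $\epsilon>0$ and a target density $\rho$. Let $a=\rho^{-1/2}$ and $L=\log(\lambda/\rho)$. The *sweep protocol* uses equal powers and works as follows.

1. Arrange the points of $a\mathbb Z^2$ in squares of $\lceil L\rceil^2$ points on a side, separated by unused strips $\lceil L\rceil$ points wide. Shift this periodic pattern uniformly at random. The *candidates* at a lattice point are the nodes within distance $\epsilon a$ of it.
2. Visit the lattice points of each square in lexicographic order $\prec$. At each point, test the candidates in random order and admit the first one that passes, if any.
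3. The test of a candidate $x$ at the point with index $z\in\mathbb Z^2$ uses
$$J_x=\sum_{z'\prec z}\big(\mathsf h_{x\,y(z')}+\mathsf h_{y(z')\,x}\big)\,\bar\ell(z-z'),\qquad\bar\ell(z)=\ell\big((1-3\epsilon)az\big).$$
The sum is over all earlier $z'\in\mathbb Z^2$, and $y(z')$ is the link admitted at $z'$. If $z'$ is vacant or outside the square, two fresh unit exponentials replace the gains.

A candidate is tested against half of the lattice, in both directions. Hence the statistics of successive tests are independent copies of $J=\sum_{z\ne0}\mathsf h_z\bar\ell(z)$. The true path losses are at most $\left(\frac{1-3\epsilon}{1-2\epsilon}\right)^\alpha\bar\ell$.

*Direct parts of Theorems 1 and 2.* Let $\bar k=\rho\beta^\delta/(1-3\epsilon)^2\to\infty$. By Riemann summation,
$$-\log\mathbb Ee^{-\beta J}=\sum_{z\ne0}f_1\big(z/\sqrt{\bar k}\big)\sim c\bar k.$$
Under the law tilted by $e^{-\beta J}$, the terms of $\beta J$ are independent exponentials with means $(1+\|z/\sqrt{\bar k}\|^\alpha)^{-1}\le1$. Their sum has mean asymptotic to $\delta c\bar k$ and variance at most its mean. Thus
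$$\beta J/\bar k\to\delta c\quad\text{in probability under the tilted law.}\tag{4}$$

By the ergodic theorem, a lattice point has at least $\epsilon^2e^L$ candidates with probability tending to one. Gains between different squares are never examined, so the mean interference from other squares is $O(a^{-\alpha}L^{2-\alpha})$.

For Theorem 1, choose $\beta$ so that $(1-\delta)c\bar k=(1-\epsilon)L$. A candidate passes if $\beta J_x\le(1+\epsilon)\delta c\bar k$. Undoing the tilt in (4) shows that this has probability at least
$$e^{-(1-\delta+o(1))c\bar k}=e^{-(1-\epsilon+o(1))L}.$$
Almost all lattice points are therefore occupied, and the density is $(1-o(1))\rho$. The total interference within a square is at most the sum of $J_x$ over its admitted links, and each of these terms is at most $(1+O(\epsilon))i(\rho)$. Other squares add $o(i(\rho))$ per link. So the outage is at most $(1+O(\epsilon))\theta i(\rho)$. To obtain density exactly $\eta\lambda$, take $\rho=(1+\epsilon)\eta\lambda$ and thin independently.

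For Theorem 2, take $\beta=\theta$ and choose $\rho$ so that $c\bar k=(1-\epsilon)\log n$. Then $L\sim\log n$. A candidate passes if $\mathsf S_x\ge\theta J_x$. This has probability $\mathbb Ee^{-\theta J}=n^{-1+\epsilon+o(1)}$, so again almost all lattice points are occupied.

Condition on the outcomes of all tests. Distinct tests involve distinct variables, so the gains in the passed tests are independent and have the tilted law. By (4), an admitted link has $\mathsf S_x\ge(1-o(1))\delta c\bar k$ with probability tending to one. By the same mean and variance bounds, with probability tending to one its own square contributes at most
$$\Big(\frac{1-3\epsilon}{1-2\epsilon}\Big)^\alpha(1+o(1))\,\delta c\bar k$$
to $\theta I_x$. Other squares contribute a mean of $O(L^{2-\alpha/2})=o(\bar k)$. Hence almost all admitted links succeed. Letting $\epsilon\to0$ proves both theorems. ∎

### C. Higher-order terms and the optimal transmitter set

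Let $\Xi$ be a stationary point process of unit density. We use two standard tools.

*Spectral measure* [15, Ch. 8]. If $\Xi$ has locally finite second moments, there is a translation-bounded measure $\sigma\ge0$ with $\operatorname{Var}\sum_{x\in\Xi}\phi(x)=\int|\hat\phi|^2d\sigma$ for bounded, compactly supported $\phi$. Moreover,
$$\mathbb E^{!o}\sum_{x\in\Xi}\phi(x)=\int\phi-\phi(0)+\int\hat\phi\,d\sigma\tag{5}$$
if $\phi$ is continuous and both $\phi$ and $\hat\phi$ are $O(\|\cdot\|^{-s})$ at infinity for some $s>2$.

*Specific relative entropy* [16]. Let $D_Q$ be the relative entropy of $\Xi\cap Q$ with respect to the unit PPP on a square $Q$. Then
$$\operatorname{Ent}(\Xi)=\lim_{|Q|\to\infty}D_Q/|Q|=\sup_Q D_Q/|Q|.$$
This functional is weakly lower semicontinuous. On its sublevel sets the point counts are uniformly integrable, so weak limits have unit density.

Define
$$W_r(\Xi)=\mathbb E^{!o}\sum_{x\in\Xi}Y_r(x)-2\pi r^2+\log r'.$$
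This is infinite unless the second moments are locally finite. Applying (5) to $Y_s-Y_r$ shows that $W_r$ increases with $r$. Its limit $W$ is the *Coulomb energy*, and
$$W=W_r+\int\frac{2\pi\,\sigma(d\xi)}{\|\xi\|^2(1+r^2\|\xi\|^2)}.\tag{6}$$
It represents the mean logarithmic potential at a typical point, produced by the other points and a neutralizing uniform background. Set
$$\mathcal F(\Xi)=\alpha W(\Xi)+\operatorname{Ent}(\Xi),\qquad\mathcal F_\alpha=\inf_\Xi\mathcal F(\Xi).$$
This is the free energy per point associated with the weight $\prod_{i<j}\|x_i-x_j\|^{2\alpha}$, the Coulomb gas at inverse temperature $2\alpha$.

The number $\mathcal F_\alpha$ is finite. Indeed, $W\ge\log r'-2\pi r^2$ for every $r$. Also, a randomly shifted unit grid with one uniform point per cell has finite entropy, bounded pair correlation and spectral density $O(\min\{1,\|\xi\|^2\})$, so its free energy is finite.

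**Theorem 3 (Optimal schedules are Coulomb gases).** *Let $\Phi$ be a PPP. As $n=\lambda\theta^\delta\to\infty$,*
$$c\,\theta^\delta\Lambda_{\rm eq}(\theta)=\log n+\Big(\frac\alpha2-1\Big)\log\frac{\log n}{c}+1-\mathcal F_\alpha+o(1).\tag{7}$$
*Consider feasible equal-power transmitter sets whose densities $\rho$ satisfy $\theta^\delta(\Lambda_{\rm eq}-\rho)\to0$. After rescaling to unit density they are tight, and every weak limit is a minimizer of $\mathcal F$.*

*Proof.* Put
$$\mathcal B(n,k)=\log(n/k)+1-ck+\tfrac\alpha2\log k,\qquad k^*=\theta^\delta\Lambda_{\rm eq}(\theta).$$
By scaling, $k^*$ depends only on $n$, and $ck^*\sim\log n$ by Theorem 2. So (7) is equivalent to $\mathcal B(n,k^*)\to\mathcal F_\alpha$. Note that $\partial\mathcal B/\partial k\to-c$ as $k\to\infty$.

Take a feasible set with $k=\rho\theta^\delta$ and rescale it to a process $\Xi$ of unit density. The nodes then have density $n/k$, and $R=\sqrt k$. The set $\Xi\cap Q$ is one of the feasible subsets of $\Phi\cap Q$. By (1) and the Mecke formula, its law has density at most
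$$e^{|Q|}(n/k)^{|X|}e^{-H(X)}$$
with respect to the unit PPP. Take logarithms and expectations, divide by $|Q|$, and let $Q$ grow. This gives
$$\operatorname{Ent}(\Xi)+\mathbb E^{!o}\sum_{x\in\Xi}f_R(x)\le\log(n/k)+1.$$
Write $f_R=\alpha Y_r+v$ and apply (5) and Lemma 1 to $v$. We obtain
$$\alpha W_r(\Xi)+\operatorname{Ent}(\Xi)\le\mathcal B(n,k)\qquad\text{for }r\le a_0\sqrt k.\tag{8}$$

Processes of unit density are tight. Suppose that $k\to\infty$ and $\mathcal B(n,k)\le b$ along a sequence. By (8) the entropies are bounded, so every weak limit has unit density. Since $Y_r\ge0$, the functional $W_r$ is lower semicontinuous. Passing to the limit in (8), and then letting $r\to\infty$, shows that every weak limit has $\mathcal F\le b$. Applied to near-optimal sets, this proves $\liminf\mathcal B(n,k^*)\ge\mathcal F_\alpha$.

Appendix B shows that $k^*\ge k-o(1)$ whenever $k\to\infty$ with $\mathcal B(n,k)$ equal to a constant $b>\mathcal F_\alpha$. This proves (7). For the sets in the last assertion we then have $\mathcal B(n,k)\to\mathcal F_\alpha$, so their limits are minimizers. ∎

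*Discussion.* A minimizer has finite entropy, so it is not a lattice. It has finite Coulomb energy, so by (6) it is not a PPP. It is hyperuniform, because dominated convergence gives
$$t^{-2}\operatorname{Var}\Xi(B(o,t))\le C\int t^2(1+t\|\xi\|)^{-3}\,\sigma(d\xi)\to0\qquad(t\to\infty).$$

The Ginibre process, which is the Coulomb gas at inverse temperature $2$, has been proposed as a tractable model of repulsion between transmitters [17], [18]. Theorem 3 derives logarithmic repulsion from optimal scheduling and shows that the path loss exponent sets its strength.

## IV. Examples and Extensions

### A. Comparison with CSMA

For $\alpha=4$, Theorem 1 reads
$$\mathsf O(\eta)\sim\frac{\pi^4\theta\lambda^2\eta^2}{4\log(1/\eta)}.$$
For $\lambda=0.3$ and $\theta=2$ this is about $4.38\,\eta^2/\log(1/\eta)$, compared with $1.95\,\eta^2$ for CSMA in [1]. The gain is unbounded, although it grows slowly.

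### B. Comparison with ALOHA

On a PPP, ALOHA yields a density $\rho\exp(-\delta c\rho\theta^\delta)$ of successful links. For large $n$ its maximum is $1/(e\delta c\theta^\delta)$. By Theorem 2, optimal scheduling gains a factor asymptotic to $e\delta\log n$.

### C. Separate transmitters and receivers

Theorems 1 and 2 remain valid if each receiver lies at unit distance from its transmitter, in a direction independent of the gains. In the sweep protocol this displacement is $o(a)$, and the slack in $\bar\ell$ absorbs it. In Appendix A it becomes $\beta^{-1/\alpha}\to0$ after rescaling. The kernel $\bar f$ used there is continuous and positive, so on the fixed square it changes by a factor $1+o(1)$.

## V. Conclusions

The results extend the taxonomy of [1] as follows.

| Information used | Protocol | Outage as $\eta\to0$ |
|---|---|---|
| None | ALOHA [1] | $\Theta(\eta)$ |
| Distances | CSMA, TDMA [1] | $\Theta(\eta^{\alpha/2})$ |
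| Locations and interfering gains | Optimal (Theorem 1) | $\Theta(\eta^{\alpha/2}(\log1/\eta)^{1-\alpha/2})$ |
| Locations and all gains | Optimal (Theorems 2, 3) | zero for $\eta\lambda<\Lambda(\theta)$ |

Knowledge of the interfering channels leaves the bound $\kappa\le\alpha/2$ intact, but it reduces the spatial contention $\gamma$ to zero. To leading order, the optimum depends on the node process only through its density, and power control brings no gain.

Three questions remain. We have not determined the higher-order terms under power control. The schedules that attain (7) come from an existence proof, and we do not know whether they can be found efficiently. Finally, we do not prove that $\mathcal F$ has a unique minimizer, which would give convergence in Theorem 3 without passing to subsequences.

## Appendix

### A. Proof of Lemma 2

Rescale so that $\beta=1$. The transmitter density is then $k=\rho\beta^\delta$. We may assume $k\ge1$, since otherwise (2) holds with $C_\epsilon=c$. Take $v$ from Lemma 1 with $R=1$. Choose $r$ small, and then a large square $Q$, so that
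$$\int_Q\int_Qv(x-y)\,dx\,dy\ge(1-\epsilon)c|Q|.$$
Let $\bar f=\min\{f_1,v(0)\}$. Since $v$ is positive definite and $v\le f_1$, we have $\bar f\ge v$. Also $\bar f\ge f_0$ on $Q-Q$ for some $f_0>0$. Let $X=\Phi_\eta\cap Q$ and $n_Q=|\Phi\cap Q|$.

*Quantizing the powers.* Put $t_x=\lfloor\epsilon^{-1}\log p_x\rfloor$. For an integer $M$, define
$$q_{xy}=\begin{cases}e^{\epsilon M},&t_y-t_x>M,\\ e^{\epsilon(t_y-t_x-1)},&|t_y-t_x|\le M,\\ 0,&t_y-t_x<-M.\end{cases}$$
Then $q_{xy}\le p_y/p_x$. Let $H_q=\sum_{x\ne y}\log(1+q_{xy}\ell(x-y))$.

If $|t_x-t_y|\le M$, the two terms of the pair sum to at least $2\log(1+e^{-\epsilon}\ell)\ge2e^{-\epsilon}f_1$. Otherwise they sum to $\log(1+e^{\epsilon M}\ell)$. We fix $M$ so large that this exceeds $2v(0)$ on $Q-Q$. In both cases the pair contributes at least $2e^{-\epsilon}\bar f$. Therefore
$$H_q\ge e^{-\epsilon}(1-\epsilon)\sum_{x,y\in X}v(x-y)+e^{-\epsilon}\epsilon f_0|X|^2-v(0)|X|.\tag{9}$$

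*Counting the choices.* Any gap longer than $M$ between consecutive values of $t$ can be shortened to $M+1$ without changing $q$. So the number of possible pairs $(X,q)$ with $|X|=j$ is at most
$$\binom{n_Q}{j}\big((M+1)j\big)^j\le\big(e(M+1)n_Q\big)^j.$$
For fixed $(X,q)$, let $I_x^q=\sum_{y\in X\setminus\{x\}}q_{xy}\mathsf h_{xy}\ell(x-y)$. Both
$$V=\exp\Big(H_q-\sum_{x\in X}I_x^q\Big)\qquad\text{and}\qquad V'=e^{H_q}\,\mathbf 1\{\mathsf S_x\ge I_x^q\text{ for all }x\in X\}$$
have mean one. Bounding the term selected by the protocol by the sum over all $(X,q)$ gives
$$\mathbb E\Big[V\big(2e(M+1)n_Q\big)^{-|X|}\Big]\le2,$$
and likewise for $V'$.

Apply Jensen's inequality, (9) and $I^q_x\le I_x$. Write $\log n_Q=\log(n_Q/|X|)+\log|X|$. The term $|X|\log|X|$ is at most the quadratic term in (9) plus $C_\epsilon|X|$. We get
$$e^{-\epsilon}(1-\epsilon)\,\mathbb E\sum_{x,y\in X}v(x-y)\le\log2+\mathbb E\Big[|X|\log\frac{n_Q}{|X|}\Big]+k|Q|\,(C_\epsilon+\mathbb E^oI_o).$$
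For a feasible set, using $V'$ gives the same inequality without $\mathbb E^oI_o$.

By the log-sum inequality, the expectation containing $n_Q$ is at most $k|Q|\log(1/\eta)$. The quadratic form with kernel $v$ is convex, so the expectation on the left is at least
$$k^2\int_Q\int_Qv(x-y)\,dx\,dy\ge(1-\epsilon)ck^2|Q|.$$
Divide by $k|Q|$, adjust $\epsilon$, and undo the scaling. ∎

### B. Proof of the lower bound in Theorem 3

Fix $b>\mathcal F_\alpha$, and let $k\to\infty$ with $\mathcal B(n,k)=b$. In particular $\log n=ck+O(\log k)$. We build a large family of low-energy transmitter sets and show that one of them is feasible.

**Step 1: A regular near-minimizer.** We can choose $\epsilon>0$ and an isotropic $\Xi$ with bounded pair correlation such that $\mathcal F(\Xi)<b-3\epsilon$.

To see this, start from any process with $\mathcal F<b$. A uniform random rotation preserves $W$ and, by convexity, does not increase $\operatorname{Ent}$. Then displace the points independently and uniformly in a disc of radius $t$. The reduced second moment measure is translation-bounded, so the pair correlation becomes bounded. The displacement preserves the PPP, so by data processing $\operatorname{Ent}$ does not increase.

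The average of $Y_r$ over a circle of radius $s$ about $x$ is at most $I_0(s/r)Y_r(x)$, where $I_0$ is the modified Bessel function of the first kind. So $W_r$ increases by at most $(I_0(2t/r)-1)\,\mathbb E^{!o}\sum Y_r$, which tends to $2\pi t^2$ as $r\to\infty$. It suffices to take $t$ small.

**Step 2: Patterns in one block.** Let $m=\lceil\sqrt k\rceil$ and $Q=[0,m)^2$. We use a constant $K=K(\alpha)$, specified in Step 3, and a large fixed $r$. Constants implied by $O(\cdot)$ may depend on $r$, $b$ and $\Xi$.

For a signed measure $\nu$, put
$$\|\nu\|_*^2=\int|\hat\nu(\xi)|^2\chi(\xi)\,d\xi,\qquad\chi(\xi)=\frac1{(m^{-2}+\|\xi\|^2)(1+r^2\|\xi\|^2)}.$$
Suppose that $\nu$ is supported in $Q$, and that $|\nabla^j\phi|\le Mm^{-j}$ for $j=0,1,2$ on the concentric square of side $2m$. Cutting off $\phi$ at scale $m$ and using Cauchy–Schwarz in Fourier space gives, for $m\ge r$,
$$\Big|\int\phi\,d\nu\Big|\le CM\|\nu\|_*.\tag{10}$$

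Identify a finite set $X\subset Q$ with its counting measure. Let $d_x$ be the distance from $x$ to $\partial Q$, and let $w(x)=d_x^{-1/4}e^{-d_x/(2r)}$. Define
$$B(X)=\sum_u\Big(\sum_{x\in X\cap u}w(x)\Big)^2,$$
where $u$ runs over the unit cells of $Q$, and
$$\mathcal E(X)=\alpha\sum_{x\ne y}Y_r(x-y)+K\|X-\mathbf 1_Q\|_*^2+\sqrt m\,B(X)+\frac1{m^2}\sum_{x\ne y}\frac1{\|x-y\|}.$$

We estimate the mean of $\mathcal E$ for $X=\Xi\cap Q$. The first term has mean at most $m^2(\alpha W+\mu_r)$, where $\mu_r=2\pi\alpha r^2-\alpha\log r'$. By the bounded pair correlation, the last two terms have means $O(m^{3/2})$ and $O(m)$. For the second term,
$$\mathbb E\|X-\mathbf 1_Q\|_*^2=\iint\chi(\xi)\,|\hat{\mathbf 1}_Q(\xi+\zeta)|^2\,d\xi\,\sigma(d\zeta).$$
By isotropy we may replace $|\hat{\mathbf 1}_Q|^2$ by its angular average, which is at most $Cm^4(1+m\|\cdot\|)^{-3}$. Split the $\xi$-integral at $\|\xi\|=\|\zeta\|/2$. It is then at most $Cm^2$ times
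$$\frac1{\|\zeta\|^2(1+r^2\|\zeta\|^2)}+\frac{m^2\log(1+m^2\|\zeta\|^2)}{(1+m\|\zeta\|)^3}.$$
The first summand integrates to $(W-W_r)/2\pi$ by (6). The second tends to zero pointwise and is at most $C\|\zeta\|^{-2}(1+\|\zeta\|)^{-1/2}$, which is $\sigma$-integrable. We can therefore fix $r$ so large that, for all large $m$,
$$\Gamma:=\mathbb E\,\mathcal E(\Xi\cap Q)+m^2\operatorname{Ent}(\Xi)\le m^2(b-2\epsilon+\mu_r).\tag{11}$$

Let $\Pi$ be the law of the unit PPP on $Q$. The Gibbs variational inequality gives $\int e^{-\mathcal E}d\Pi\ge e^{-\Gamma}$. Configurations with $\mathcal E>\Gamma+1$ contribute at most $e^{-\Gamma-1}$. Any configuration with $\mathcal E=O(m^2)$ has the following properties:

- $\|X-\mathbf 1_Q\|_*=O(m)$, and hence $|X|=m^2+O(m)$ by (10).
- $B(X)=O(m^{3/2})$, and each unit cell contains $O(m)$ points.
- All distances between points, and from points to $\partial Q$, are $\Omega(m^{-4})$.

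By pigeonholing, there are integers $N=m^2+O(m)$ and $E_0=O(m^2)$ such that
$$\Pi(|X|=N,\ \mathcal E\le E_0)\ge e^{E_0-\Gamma-O(\log m)}.$$

Divide $Q$ into $m^{22}$ square *sites* of side $m^{-10}$. The *pattern* of a configuration is its set of occupied sites. Let $\mathcal G$ be the family of patterns of the configurations just counted. A given pattern with one point in each of its $N$ sites has probability $e^{-m^2}m^{-20N}$, so
$$\log|\mathcal G|\ge20N\log m+m^2+E_0-\Gamma-O(\log m).\tag{12}$$
Moving the points within their sites changes $\mathcal E$ by $o(1)$. This follows from the separation above, $|\nabla Y_r(x)|\le1/\|x\|$, and $\|\delta_x-\delta_y\|_*^2=O(\|x-y\|)$. Thus every $N$-point configuration with pattern in $\mathcal G$ has $\mathcal E\le E_0+1$.

**Step 3: Energy of a tiling.** Put $\varrho=N/m^2$. Choose the unit of length so that $\theta=R^\alpha$ with $\varrho R^2=k$. Then $R/m\to1$.

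Tile the plane by translates $Q_j$ of $Q$, $j\in\mathbb Z^2$, called *blocks*. Place in each block any $N$-point configuration $X_j$ with pattern in $\mathcal G$. For $x$ in their union, let $U_x=\sum_{y\ne x}f_R(x-y)$. With $v$ from Lemma 1 and $\nu_j=X_j-\varrho\mathbf 1_{Q_j}$,
$$U_x=\bar U+\alpha\sum_{y\ne x}Y_r(x-y)+\sum_j(v*\nu_j)(x),\tag{13}$$
where
$$\bar U=\varrho\int v-v(0)=\log(n/k)+1-b-\mu_r+o(1).\tag{14}$$

We prove two estimates, uniformly over tilings. The first is
$$U_x=ck+O(m\log m).\tag{15}$$
For the second, let $\mathcal T$ be a finite set of blocks, and let $\partial\mathcal T$ be the set of adjacent pairs of blocks with exactly one member in $\mathcal T$. Then
$$\sum_{i\in\mathcal T}\sum_{x\in X_i}U_x\le|\mathcal T|\big(E_0+N\bar U+o(k)\big)+O(m^3)\,|\partial\mathcal T|.\tag{16}$$

Each $\nu_j$ has total mass zero. By (10) and $\|\mathbf 1_Q\|_*\le Cm^2$,
$$\|\nu_j\|_*\le C\|X_j-\mathbf 1_{Q_j}\|_*=O(m).$$
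Let $\psi_{ij}=(1+\|i-j\|)^{-\alpha-1}$ and $a_{ij}=\varrho\int_{Q_i}v*\nu_j$. We have
$$\Big|\int v*\nu_j\,d\nu_i\Big|\le C\psi_{ij}\|\nu_i\|_*\|\nu_j\|_*,\qquad|a_{ij}|=O(m^3)\,\psi_{ij},\qquad\sup_{Q_i}|v*\nu_j|=O(m\log m)\,\psi_{ij}.\tag{17}$$
For $\|i-j\|\le5$, these follow from $\hat v\le C\chi$, Cauchy–Schwarz and $\|\delta_x\|_*^2=O(\log m)$. For more distant blocks, use $|\nabla^sv(z)|\le Cm^\alpha\|z\|^{-\alpha-s}$ for $\|z\|\ge m$ and $s\le4$. Since $\nu_j$ has mass zero, a constant may be subtracted from the test function in (10). This gives
$$|\nabla^s(v*\nu_j)|\le Cm^{-s}\psi_{ij}\|\nu_j\|_*\qquad(s\le2)$$
on the doubled square around $Q_i$. A second use of (10) completes (17).

The bounds on cell counts and separation show that the Yukawa sum in (13) is $O(m\log m)$. With (17), this proves (15).

For (16), first consider points $x,y$ in different blocks. Then $\|x-y\|\ge d_x+d_y$, and $K_0(t)\le Ct^{-1/2}e^{-t}$ gives
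$$Y_r(x-y)=O\big(w(x)w(y)e^{-\|x-y\|/(2r)}\big).$$
Group the points by unit cells and use $2st\le s^2+t^2$. The Yukawa terms between one block and all the others sum to $O(\sup_jB(X_j))=o(k)$.

Next, $\psi$ is summable, so (17) gives
$$\sum_{i,j\in\mathcal T}\int v*\nu_j\,d\nu_i\le K\sum_{i\in\mathcal T}\|X_i-\mathbf 1_{Q_i}\|_*^2$$
for a constant $K$ depending only on $\alpha$. This is the $K$ of Step 2. Together with the Yukawa terms inside blocks, these terms contribute at most $(E_0+1)|\mathcal T|$.

Finally, $\sum_ia_{ij}=0$ for each $j$. Hence all remaining terms can be written as sums over pairs $(i,j)$ with exactly one member in $\mathcal T$. For each $z$, there are at most $\|z\|_1|\partial\mathcal T|$ such pairs with $i-j=z$. Since $\sum_z\|z\|_1(1+\|z\|)^{-\alpha-1}<\infty$, the bounds (17) give (16).

**Step 4: A feasible set exists.** Fix an integer $A$ with $A(\alpha-2)\ge8$, and consider a square region with $m^{A+3}$ blocks on a side. The nodes have density $n/R^2$. Let
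$$\omega=\big\lfloor(1-1/k)\,n\,m^{-20}/R^2\big\rfloor.$$
This number is exponentially large in $k$, while the number of sites in the region is polynomial in $k$. So, with probability $1-o(1/k)$, every site contains at least $\omega$ nodes. Condition on such node locations and keep exactly $\omega$ nodes per site. By (11), (12) and (14),
$$E_0+N\bar U-N\log\omega-\log|\mathcal G|\le-2\epsilon k+o(k).\tag{18}$$

Let $\mathcal C$ consist of all sets obtained by choosing a pattern from $\mathcal G$ in each block of the region and one node in each chosen site. Put $\tau=1/k$. Let $F_X$ be the event that $\mathsf S_x\ge\tau+\theta I_x$ for all $x\in X$ when only $X$ transmits. The variable
$$Z=\frac1{|\mathcal C|}\sum_{X\in\mathcal C}\frac{\mathbf 1(F_X)}{\mathbb P(F_X)}$$
has mean one. We bound its second moment.

Let $X,X'\in\mathcal C$ and $T=X\cap X'$. The conditions at different receivers are independent. At $x\in T$, write $I^T$, $I'$ and $I''$ for the interference from $T$, $X\setminus T$ and $X'\setminus T$. Both conditions at $x$ hold with probability
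$$e^{-\tau}\,\mathbb Ee^{-\theta(I^T+\max\{I',I''\})}\le e^{-\tau}\,\mathbb Ee^{-\theta(I^T+I'/2+I''/2)}.$$
Evaluating these expectations gives
$$\frac{\mathbb P(F_X\cap F_{X'})}{\mathbb P(F_X)\mathbb P(F_{X'})}\le\sqrt{\Psi(X,T)\Psi(X',T)},$$
where
$$\log\Psi(X,T)=\sum_{x\in T}\Big(\tau+\sum_{y\in X\setminus\{x\}}f_R(x-y)-\sum_{y\in X\setminus T}D(x-y)\Big),\qquad D=\log\frac{(1+\theta\ell/2)^2}{1+\theta\ell}.$$
By the AM–GM inequality and symmetry,
$$\mathbb EZ^2\le\max_{X\in\mathcal C}\sum_{T\subset X}\Psi(X,T)\,\pi(T),\tag{19}$$
where $\pi(T)$ is the fraction of members of $\mathcal C$ that contain $T$.

Since $0<D\le f_R$, extending $X$ to a tiling of the whole plane only increases $\Psi$. We do so, which makes Step 3 applicable.

Given $T$, let $\mathcal T$ be the set of blocks in which $T$ has more than $N/2$ points. Let $T^*=\bigcup_{j\in\mathcal T}X_j$ and $s=|T\triangle T^*|$. At most $m^{22(N-t)}$ patterns contain $t$ given sites. Using this in the blocks of $\mathcal T$ gives
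$$\pi(T)\le\omega^{-|T|}\,|\mathcal G|^{-|\mathcal T|}\,m^{22s}.$$
For points in the same or adjacent blocks, $D\ge D_0$ for a constant $D_0>0$. Hence
$$\sum_{x\in T}\sum_{y\in X\setminus T}D(x-y)\ge D_0\Big(\frac{Ns}2+\frac{N^2|\partial\mathcal T|}4\Big).$$
By (15), $\tau+U_x-\log\omega=o(k)$. Replacing $T$ by $T^*$ in the sum of these quantities therefore costs $o(k)s$. Now (16) and (18) give
$$\log\big(\Psi(X,T)\pi(T)\big)\le-(2\epsilon-o(1))k|\mathcal T|-\Big(\frac{D_0N}2-o(k)\Big)s-\Big(\frac{D_0N^2}4-O(m^3)\Big)|\partial\mathcal T|.$$
For large $k$ this is at most $-\epsilon'k(|\mathcal T|+s)$, with a constant $\epsilon'>0$.

The pair $(\mathcal T,T\triangle T^*)$ determines $T$. The numbers of blocks and of points of $X$ in the region are polynomial in $k$. So (19) gives
$$\mathbb EZ^2\le(1+e^{-\epsilon'k})^{k^{O(1)}}=1+o(1/k).$$
By Chebyshev's inequality, some $F_X$ occurs with probability $1-o(1/k)$.

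**Step 5: Filling the plane.** Repeat the region periodically, with empty strips $m^A$ blocks wide between the copies, and shift the arrangement uniformly at random. In each region select uniformly a set $X$ for which $F_X$ holds, and leave the region empty if the construction fails.

The selection does not involve gains between different regions. At a selected link, the other regions therefore contribute to $\theta I_x$ a mean of
$$O\big(Nm^{-A(\alpha-2)}\big)=O(k^{-3}).$$
Their contribution exceeds $\tau$ with probability $O(k^{-2})$. Silence the links where this happens. The remaining set is stationary and feasible.

The strips, the empty regions and the silenced links remove fractions $O(m^{-3})$, $o(1/k)$ and $O(k^{-2})$ of the density. Therefore
$$k^*\ge\varrho R^2\big(1-o(1/k)\big)=k-o(1).\qquad∎$$
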